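\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The Chen--Zuo theorem]{A short proof of the Chen--Zuo theorem on
threefolds with non-negative canonical Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
M. Chen and K. Zuo showed that the $m$-canonical map of a nonsingular
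projective 3-fold $V$ of general type with $\chi(\omega_V)\ge 0$ (resp. $>0$)
is birational for every $m\ge 14$ (resp. $\ge 8$). We give a short proof based
on Reid's plurigenus formula and Nadel vanishing. It uses no earlier
birationality theorem for surfaces or 3-folds.
\end{abstract}
\maketitle

\section{\bf Introduction}
All varieties are defined over $\bC$.

For a nonsingular projective variety $V$ of general type, one asks from which
$m$ onwards the map $\varphi_m:=\Phi_{|mK_V|}$ is birational onto its image.
The sharp bound is $3$ for curves and, by Bombieri \cite{Bom}, $5$ for
surfaces. For 3-folds a uniform bound exists by Hacon--McKernan \cite{HM},
Takayama \cite{Tak} and Tsuji \cite{Tsuji}. Small bounds are known under
further hypotheses. For instance, $\varphi_m$ is birational
\begin{itemize}
\item for $m\ge 5$, if $V$ has a Gorenstein minimal model (J. A. Chen, M. Chen
and D.-Q. Zhang \cite{CCZ});
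\item for $m\ge 8$, if $p_g(V)\ge 2$ (M. Chen \cite{IJM});
\item for $m\ge 7$, if $q(V)>0$ (J. A. Chen and C. D. Hacon \cite{CH}).
\end{itemize}

The purpose of this note is a simple proof of the following result.

\begin{thm}[Chen--Zuo \cite{CZ}]\label{main}
If $V$ is a nonsingular projective 3-fold of general type and
$\chi(\omega_V)\ge 0$, then $\varphi_m$ is birational onto its image for every
$m\ge 14$.
\end{thm}

The same argument, with other numbers, gives the companion statement in
\cite{CZ}.

\begin{cor}\label{cor}
If moreover $\chi(\omega_V)>0$, then $\varphi_m$ is birational onto its image
for every $m\ge 8$.
\end{cor}

\begin{exmp}\label{ex}
As observed in \cite{CZ}, two hypersurfaces in Iano-Fletcher's list \cite{IF}
show that neither bound can be lowered. On $X_{28}\subset\bP(1,3,4,5,14)$,
where $\chi(\omega)=0$, the map $\varphi_{13}$ is not birational. On
$X_{16}\subset\bP(1,1,2,3,8)$, where $\chi(\omega)=1$, the map $\varphi_7$ is
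not birational.
\end{exmp}

We know of two earlier proofs of Theorem \ref{main}. The one in \cite{CZ}
starts by invoking all three results listed above. It then divides into cases
according to the image of $\varphi_3$, the genus of the base and the invariants
of the fibre, using Viehweg's semi-positivity and the theory of bicanonical and
tricanonical maps of surfaces. In the last case the analysis is repeated for
$\varphi_5$. The second proof is contained in the more general theorem of Hu
and Yan \cite{HY}, which assumes only $P_3\ge 2$. It quotes the irregular case,
treats four kinds of fibres, and studies the singularities of the minimal model
by means of a construction from \cite{CHJ}. Yu's recent theorem for $p_g>0$
\cite{Yu} builds on these two papers.

The proof below does not look at $p_g$, $q$, the Cartier index, the genus of a
base curve or the geometric genus of a fibre. Reid's formula gives $P_3\ge2$,
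$P_4\ge3$ and $P_5\ge4$. We map the 3-fold to a variety $Y$, pull back a
divisor with an isolated singularity at a general point of $Y$, and lift
sections from the whole fibre, connected or not, by one application of Nadel
vanishing. There are three choices of $Y$.
\begin{itemize}
\item If $|3K|$, $|4K|$, $|5K|$ supply three algebraically independent
functions, we take $Y=(\bP^1)^3$. The condition obtained is $m>1+3+4+5$, which
explains the number $14$.
\item If $\varphi_4$ has a curve as image, we take this curve. It has degree at
least $2$.
\item Otherwise $\varphi_4$ and $\varphi_5$ factor through a surface $Y$. Since
$P_5\ge 4$, some member of $|5K|$ comes from a curve singular at a given point
of $Y$.
\end{itemize}

Several ideas are borrowed, although we prove what we need. The rounded adjoint
systems, inequality \eqref{xi} with its repeated use, and the appeal to
$P_5\ge 4$ come from \cite{IJM, CZ}. Our singular curve generalizes the double
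line and the pair of lines which \cite[\S4]{CZ} uses on the two quadric
surfaces. Pulling back an isolated singularity from the base is a standard
device in the theory of adjoint systems (cf. \cite{Kol, Laz}). The sources of
the two lemmas on surfaces are given where they are stated.

\section{\bf Notation and set up}

\begin{setup}\label{setup}{\bf Models and function fields.}
Let $X$ be a minimal model of $V$ (see \cite{KM}). Thus $K_X$ is nef and big,
and $X$ has $\bQ$-factorial terminal, hence isolated and rational,
singularities. Let $\pi:X'\to X$ be a projective resolution, which we blow up
further when needed. Fix $K_{X'}$, put $K_X=\pi_*K_{X'}$, and set
$$L:=\pi^*K_X .$$
Then $L$ is a nef and big $\bQ$-divisor, and $K_{X'}-L$ is effective and
exceptional. We write $\equiv$ for numerical equivalence.

We view $H^0(X',nK_{X'})=H^0(X,nK_X)$ as a subspace of $\bC(X)$, of dimension
$P_n$. Its nonzero elements $h$ satisfy $\operatorname{div}(h)+nL\ge 0$. So for
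any nonzero subspace, the moving part $M:=-\min_h\operatorname{div}(h)$ of the
corresponding linear system satisfies
\begin{equation}\label{mov}
M\le nL .
\end{equation}
Let $k_n\subset\bC(X)$ be the field generated by the ratios of elements of
$H^0(X,nK_X)$. Note that $k_n\subset k_m$ whenever $P_{m-n}>0$.
\end{setup}

\begin{setup}\label{principle}{\bf Birationality principle.}
Let $\Lambda$ be a linear system on a nonsingular projective variety $W$. Let
$f:W\to Y$ be a surjective morphism such that $\bC(Y)$ lies in the field
generated by the ratios of sections in $\Lambda$. Then $f$ factors rationally
through $\Phi_\Lambda$. Hence $\Phi_\Lambda$ is birational as soon as it maps
the components of a general fibre of $f$ birationally onto distinct images.
\end{setup}

\begin{setup}\label{nadel}{\bf Vanishing} (see \cite[\S\S 9.2--9.4]{Laz}).
Let $\Theta$ be an effective $\bQ$-divisor on a nonsingular projective variety
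$W$. The multiplier ideal $\JJ(\Theta)$ is trivial wherever $\Theta$ has simple
normal crossing (snc) support and coefficients $<1$. It is contained in the
ideal of any subvariety $Z$ with $\mult_Z\Theta\ge\operatorname{codim}Z\ge1$.
Nadel's theorem says that
$$H^i(W,\OO_W(K_W+N)\otimes\JJ(\Theta))=0\qquad(i>0)$$
for every integral divisor $N$ with $N-\Theta$ nef and big.
\end{setup}

\begin{defn}\label{isol}
A $\bQ$-divisor $G$ on a nonsingular projective variety $Y$ {\it isolates
points} if, for a general $y\in Y$, there is an effective $\bQ$-divisor
$D\equiv G$ with $\mult_yD\ge\dim Y$ which has snc support and coefficients
$<1$ on $U\setminus\{y\}$, for some open neighbourhood $U$ of $y$.
\end{defn}

\section{\bf A birationality criterion}

\begin{setup}\label{assume}{\bf Assumptions.}
Suppose that we are given:
\begin{itemize}
\item[(a)] a surjective morphism $f:X'\to Y$, possibly with disconnected
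fibres, onto a nonsingular projective variety of dimension $d\ge1$;
\item[(b)] a $\bQ$-divisor $G$ on $Y$ which isolates points;
\item[(c)] a rational number $c>0$ and an effective $\bQ$-divisor $E$ with
$cL\equiv f^*G+E$.
\end{itemize}
Put $\lambda:=1+c$.
\end{setup}

\begin{thm}\label{key}
Under Assumptions \ref{assume}, let $m$ be an integer with $\bC(Y)\subset k_m$.
Then $\varphi_m$ is birational in each of the following cases:
\begin{itemize}
\item[(i)] $d=3$ and $m>\lambda$;
\item[(ii)] $d=2$ and $m>\lambda+\frac12 n_0$ for some integer
$n_0>\frac32\lambda$;
\item[(iii)] $d=1$ and $m>4\lambda$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $\Supp E$ and the $\pi$-exceptional divisors form an snc
divisor $\Sigma$. For an integer $n>\lambda$ set
$$N_n:=\lceil (n-1)L-E\rceil=(n-1)L-E+\Delta_n .$$
Here $\Delta_n$ is supported on $\Sigma$ and has coefficients in $[0,1)$. We
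have
\begin{equation}\label{N}
K_{X'}+N_n\le nK_{X'},\qquad N_n\equiv(n-\lambda)L+f^*G+\Delta_n .
\end{equation}
We first show that, for a general fibre $F=f^{-1}(y)$, the restriction map
\begin{equation}\label{lift}
H^0(X',K_{X'}+N_n)\longrightarrow H^0(F,K_F+N_n|_F)
\end{equation}
is surjective.

Take $D$ and $U$ as in Definition \ref{isol}. As $y$ is general, we may shrink
$U$ so that it is affine, $X'$ and all strata of $\Sigma$ are smooth over $U$,
and $f_*\OO(K_{X'}+N_n)$ commutes with base change on $U$. Let
$\JJ:=\JJ(f^*D+\Delta_n)$. Over $U\setminus\{y\}$ the divisor $f^*D+\Delta_n$
has snc support and coefficients $<1$. Along $F$, which is smooth of
codimension $d$, it has multiplicity $\ge d$. So the subscheme defined by $\JJ$
is a disjoint union $Z\sqcup Z'$ with $Z_{\rm red}=F$. By base change, a
section on $F$ extends to $f^{-1}(U)$, and in particular to $Z$. Extend it by
zero on $Z'$. It now lifts to $X'$, since $H^1(\OO(K_{X'}+N_n)\otimes\JJ)=0$ by
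\eqref{N} and \ref{nadel}. Thus \eqref{lift} is surjective.

The target of \eqref{lift} is a direct sum over the components of $F$. By
\ref{principle}, it therefore suffices to prove that $|K_F+N_m|_F|$ is
birational on each component. Note that $K_F=K_{X'}|_F$ and $L|_F$ are big on
each component, because $F$ is general.
\smallskip

(i) The components are points, and there is nothing to prove.
\smallskip

(ii) A component $C$ of $F$ is a curve of genus $\ge2$. The number
$\xi:=L\cdot C>0$ depends neither on $y$ nor on $C$, and
$N_n\cdot C\ge(n-\lambda)\xi$ by \eqref{N}. Suppose that $(n-\lambda)\xi>1$.
Then $N_n\cdot C\ge2$, so $|K_C+N_n|_C|$ is base point free. By \eqref{lift},
the fixed part of $|K_{X'}+N_n|$ misses $C$. Hence \eqref{mov} gives
\begin{equation}\label{xi}
n\xi\ \ge\ (K_{X'}+N_n)\cdot C\ \ge\ 2+\lceil(n-\lambda)\xi\rceil .
\end{equation}
A large $n$ yields $\lambda\xi\ge2$. Then
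$(n_0-\lambda)\xi>\frac12\lambda\xi\ge1$, so \eqref{xi} applies to $n_0$ and
yields $n_0\xi\ge4$. Finally $N_m\cdot C\ge(m-\lambda)\xi>\frac12n_0\xi\ge2$,
and $K_C+N_m|_C$ is very ample.
\smallskip

(iii) A component $S$ of $F$ is a surface of general type. Let $K_0$ be the
pull-back to $S$ of the canonical divisor of its minimal model. As
$\deg G\ge1$ and $y$ is general, we have $cL\equiv S+R$ with $R\ge0$ and
$S\not\subset\Supp R$. By \eqref{N} and Lemma \ref{adj} below,
$$N_m|_S\equiv\frac{m-\lambda}{\lambda}\,K_0+
(\text{an effective $\bQ$-divisor}).$$
The coefficient of $K_0$ exceeds $3$, so $N_m|_S-3K_0$ is big. We conclude by
Lemma \ref{surf} below.
\end{proof}

It remains to prove the two lemmas used in (iii). In both, $S$ is a nonsingular
projective surface of general type, $\sigma:S\to S_0$ is the morphism to its
minimal model, and $K_0:=\sigma^*K_{S_0}$.

The first is the canonical restriction inequality of \cite[\S3]{CZ} and
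\cite[Lemma 2.1]{CC3}, obtained there from semi-positivity and from Kawamata's
extension theorem respectively. Adjunction is used for this purpose on a
special model of $X$ in \cite{CHJ, HY, Zhang}. Here we only need the minimal
resolution of a surface.

\begin{lem}\label{adj}
Suppose that $S\subset X'$ is not $\pi$-exceptional and that $cL\equiv S+R$,
where $R$ is an effective $\bQ$-divisor with $S\not\subset\Supp R$. Then
$(1+c)L|_S-K_0$ is numerically equivalent to an effective $\bQ$-divisor.
\end{lem}

\begin{proof}
Put $\bar S:=\pi(S)$. As $X$ is $\bQ$-factorial, we may push forward to get
$cK_X\equiv\bar S+\pi_*R$. Let $S_1$ be the minimal resolution of the
normalization of $\bar S$, with its map $\nu:S_1\to X$. Since $X$ is smooth
outside a finite set, adjunction gives
$$\nu^*(K_X+\bar S)\equiv K_{S_1}+\Gamma ,$$
where the part of $\Gamma$ not contracted by $\nu$ is the conductor, hence
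effective. For a contracted curve $e$ we have
$\Gamma\cdot e=-K_{S_1}\cdot e\le0$, the resolution being minimal. So
$\Gamma\ge0$ by the negativity lemma \cite[Lemma 3.39]{KM}. Thus
$(1+c)\nu^*K_X-K_{S_1}\equiv\Gamma+\nu^*\pi_*R\ge0$. Both $\pi|_S$ and $\sigma$
factor through a birational morphism $\tau:S\to S_1$, and
$\tau^*K_{S_1}\ge K_0$. Pulling back by $\tau$ proves the lemma.
\end{proof}

The second lemma is also known. It follows from the Reider-type theorems of
Ma\c{s}ek \cite{Masek} and Langer \cite{Langer}; compare \cite[Lemma
3.1]{Chen08}. We give a direct proof, whose last step is a classical use of the
index theorem (cf. \cite[Lemma 2.5]{CC3}).

\begin{lem}\label{surf}
For every big integral divisor $B$ on $S$, the system
$\Lambda:=|K_S+B+3K_0|$ gives a birational map.
\end{lem}

\begin{proof}
We have $h^0(2K_0)\ge K_0^2+\chi(\OO_S)\ge2$, so there is a non-constant ratio
$g$ of two sections of $2K_0$. Write $B\equiv\varepsilon K_0+\Theta$ with
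$\varepsilon>0$ rational and $\Theta$ an effective $\bQ$-divisor. Blowing up
$S$ and pulling back $B$ does not change the sections of $\Lambda$. So we may
assume that $g:S\to\bP^1$ is a morphism and that $\Theta$ has snc support.
Replacing $B$ by $B-\lfloor\Theta\rfloor$, we may also assume that
$\lfloor\Theta\rfloor=0$. Then \ref{nadel} gives
\begin{equation}\label{van}
H^i(K_S+B+Q)=0\quad\text{for $i>0$ and every nef divisor $Q$.}
\end{equation}
By Riemann--Roch,
$$h^0(K_S+B+K_0)-h^0(K_S+B)=K_0^2+K_0\cdot B>0 .$$
So $|K_S+B+K_0|\ne\emptyset$, and $g$ is a ratio of sections in $\Lambda$.
Hence \ref{principle} applies to $g$.

Let $\Gamma$ be a general fibre of $g$. Every component $C$ of $\Gamma$ has
$K_0\cdot C\ge1$ and $B\cdot C\ge1$, since $K_0$ and $B$ are big. As
$|2K_0-\Gamma|\ne\emptyset$, the system $\Lambda$ contains
$|K_S+B+K_0+\Gamma|$ up to a fixed divisor. By \eqref{van}, the latter cuts out
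the complete system $|K_\Gamma+(B+K_0)|_\Gamma|$. Therefore $\Lambda$
distinguishes the components of $\Gamma$, and it is birational on $C$ if
$K_0\cdot C\ge2$.

Suppose that $K_0\cdot C=1$, and put $C_0:=\sigma(C)$. Then $C_0^2$ is
non-negative, and it is odd by adjunction. The Hodge index theorem forces
$C_0\equiv K_{S_0}$. So $Q:=3K_0-\sigma^*C_0\equiv2K_0$ is nef, and
$Q+C\le3K_0$. By \eqref{van}, the subsystem $|K_S+B+Q+C|$ cuts out
$|K_C+(B+Q)|_C|$, which is very ample because $(B+Q)\cdot C\ge3$.
\end{proof}

\section{\bf Proof of the main theorem}

\begin{setup}\label{RR}{\bf Plurigenera.}
For $n\ge2$, Reid's formula \cite[\S10]{YPG} reads
$$P_n=\frac{n(n-1)(2n-1)}{12}K_X^3+(2n-1)\chi(\omega_V)
+\sum_{(b,r)}\sum_{j=1}^{n-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r}.$$
Here $(b,r)$ runs over a finite list of pairs of positive integers depending
only on $X$, and $\overline{jb}\in[0,r)$ is the residue of $jb$ modulo $r$. The
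first term is positive and strictly increasing in $n$. If $\chi(\omega_V)\ge0$,
the other two are non-negative and non-decreasing. Hence in this case
\begin{equation}\label{P}
P_n\ge n-1\qquad\text{for all }n\ge2 .
\end{equation}
If $\chi(\omega_V)>0$, the formula also gives $P_2\ge4$.
\end{setup}

\begin{prop}\label{data}
Let $m_1\le m_2\le m_3$ be positive integers with $P_{m_1}\ge2$, $P_{m_2}\ge3$
and $P_{m_3}\ge4$. Then Assumptions \ref{assume} can be satisfied with $\bC(Y)$
contained in the compositum $k_{m_1}k_{m_2}k_{m_3}$, and with $(d,c)$ equal to
one of
$$\Big(1,\ \frac{m_2}{P_{m_2}-1}\Big),\qquad
\Big(2,\ \frac{6m_2+2m_3}{5}\Big),\qquad
\Big(3,\ m_1+m_2+m_3+\frac12\Big).$$
\end{prop}

\begin{proof}
In each case we construct a dominant rational map from $X$ to $Y$, and choose
$X'$ so that it becomes a morphism $f$. Condition (c), with the stated value of
$c$, then follows from \eqref{mov}.
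\smallskip

{\bf Case 1}. $\trdeg k_{m_2}=1$. Let $Y$ be the normalization of the image of
$\varphi_{m_2}$, and let $A$ be the pull-back to $Y$ of a hyperplane. The image
is a non-degenerate curve, so $\deg A\ge P_{m_2}-1$. Thus
$G:=\frac{1}{P_{m_2}-1}A$ isolates points, with $D=(\deg G)\,y$.
\smallskip

{\bf Case 2}. $\trdeg k_{m_2}=\trdeg k_{m_2}k_{m_3}=2$. Let $Y$ be a
nonsingular projective surface with function field $k_{m_2}k_{m_3}$, on which
$\varphi_{m_2}$ and $\varphi_{m_3}$ induce morphisms. Let $A$ and $H$ be the
respective pull-backs of a hyperplane. We claim that
$$G:=\tfrac65A+\tfrac25H$$
isolates points. Let $y\in Y$ be general. Since $h^0(H)\ge4$, some $T\in|H|$
has multiplicity $\mu\ge2$ at $y$. Since $|A|$ defines an immersion at $y$,
there are $A_1,A_2\in|A|$ which pass through $y$ and are smooth there, with
distinct tangents not in the tangent cone of $T$. Choose $T_0\in|H|$ missing
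$y$, and put
$$D:=\frac35(A_1+A_2)+\frac{4}{5\mu}\,T+\Big(\frac25-\frac4{5\mu}\Big)T_0
\ \equiv\ G .$$
Then $D$ is effective and $\mult_yD=2$. A curve through $y$ occurs in $T$ at
most $\mu$ times, so its coefficient in $D$ is at most $\frac45$. Finally,
$\Supp D$ is smooth on a punctured neighbourhood of $y$. This proves the claim.
\smallskip

{\bf Case 3}. $\trdeg k_{m_2}\ge2$ and $\trdeg k_{m_2}k_{m_3}=3$. We can choose
algebraically independent functions $t_1,t_2,t_3$ in turn, where $t_1$ is a
ratio of two sections of $m_1K_X$, $t_2$ of $m_2K_X$, and $t_3$ of either
$m_2K_X$ or $m_3K_X$. Let $f:=(t_1,t_2,t_3):X'\to Y:=(\bP^1)^3$, and let $H$ be
a divisor of type $(1,1,1)$. With $s:=m_1+m_2+m_3$, the class $sL-f^*H$ is
effective by \eqref{mov}. Put $\delta:=\frac1{4s}$ and $G:=(1+2\delta)H$, so
that $c=(1+2\delta)s=s+\frac12$. In affine coordinates $z_i$ on the three
factors, centred at $y$, take
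$$D:=(1-\delta)\{z_1z_2z_3=0\}+3\delta\,\{z_1+z_2+z_3=0\}.$$
The closures of both surfaces have type $(1,1,1)$, so $D\equiv G$. We have
$\mult_yD=3$, and the four planes cross normally away from the origin. Hence
$G$ isolates points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $m\ge14$. By \eqref{P}, the field $k_m$ contains $k_3$, $k_4$ and $k_5$,
and Proposition \ref{data} applies with $(m_1,m_2,m_3)=(3,4,5)$.
\begin{itemize}
\item If $d=1$, then $\lambda\le3$ and $4\lambda\le12<m$.
\item If $d=2$, then $\lambda=\frac{39}5$. We take $n_0=12>\frac32\lambda$ and
get $\lambda+\frac12n_0=\frac{69}5<m$.
\item If $d=3$, then $\lambda=\frac{27}2<m$.
\end{itemize}
In each case $\varphi_m$ is birational by Theorem \ref{key}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Let $m\ge8$. By \ref{RR} we have $P_2\ge4$ and $k_2\subset k_m$. Apply
Proposition \ref{data} with $(m_1,m_2,m_3)=(2,2,2)$. If $d=1$, then
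$4\lambda\le\frac{20}3$. If $d=2$, then $\lambda=\frac{21}5$, and $n_0=7$ gives
$\lambda+\frac12n_0=\frac{77}{10}$. If $d=3$, then $\lambda=\frac{15}2$. All
three bounds are less than $8$, so Theorem \ref{key} applies.
\end{proof}

\begin{setup}{\bf Final remarks.}
The hypersurfaces $X_{28}$ and $X_{16}$ of Example \ref{ex} fall under Case 3
and Case 2 respectively. The hypothesis of Theorem \ref{main} is needed only to
ensure $P_3\ge2$, $P_4\ge3$ and $P_5\ge4$, which already imply $P_n>0$ for all
$n\ge3$. Our argument uses all three inequalities, so it does not reprove the
more general theorem of \cite{HY}.
\end{setup}

\begin{thebibliography}{99}

\bibitem{Bom} E. Bombieri, {\em Canonical models of surfaces of general type},
Publ. Math. IH\'ES {\bf 42} (1973), 171--219.

\bibitem{CC3} J. A. Chen, M. Chen, {\em Explicit birational geometry of 3-folds
and 4-folds of general type, III}, Compos. Math. {\bf 151} (2015), 1041--1082.

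\bibitem{CCZ} J. A. Chen, M. Chen, D.-Q. Zhang, {\em The 5-canonical system on
3-folds of general type}, J. Reine Angew. Math. {\bf 603} (2007), 165--181.

\bibitem{CH} J. A. Chen, C. D. Hacon, {\em Pluricanonical systems on irregular
3-folds of general type}, Math. Z. {\bf 255} (2007), 343--355.

\bibitem{IJM} M. Chen, {\em Canonical stability of 3-folds of general type with
$p_g\ge3$}, Internat. J. Math. {\bf 14} (2003), 515--528.

\bibitem{Chen08} M. Chen, {\em On pluricanonical systems of algebraic varieties
of general type}, arXiv:0805.4273.

\bibitem{CHJ} M. Chen, Y. Hu, C. Jiang, {\em On moduli spaces of canonical
threefolds with small genera and minimal volumes}, preprint, 2024.

\bibitem{CZ} M. Chen, K. Zuo, {\em Complex projective threefolds with
non-negative canonical Euler--Poincar\'e characteristic}, arXiv:math/0609545;
Comm. Anal. Geom. {\bf 16} (2008), 159--182.

\bibitem{HM} C. D. Hacon, J. McKernan, {\em Boundedness of pluricanonical maps
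of varieties of general type}, Invent. Math. {\bf 166} (2006), 1--25.

\bibitem{HY} Y. Hu, J. Yan, {\em On the pluricanonical map of projective
3-folds of general type with $P_3\ge2$}, arXiv:2412.08926.

\bibitem{IF} A. R. Iano-Fletcher, {\em Working with weighted complete
intersections}, in: Explicit birational geometry of 3-folds, London Math. Soc.
Lecture Note Ser. {\bf 281}, 2000, 101--173.

\bibitem{Kol} J. Koll\'ar, {\em Shafarevich maps and automorphic forms},
Princeton Univ. Press, 1995.

\bibitem{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{Langer} A. Langer, {\em Adjoint linear systems on normal log
surfaces}, Compositio Math. {\bf 129} (2001), 47--66.

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{Masek} V. Ma\c{s}ek, {\em Very ampleness of adjoint linear systems on
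smooth surfaces with boundary}, Nagoya Math. J. {\bf 153} (1999), 1--29.

\bibitem{YPG} M. Reid, {\em Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. {\bf 46} (1987), 345--414.

\bibitem{Tak} S. Takayama, {\em Pluricanonical systems on algebraic varieties
of general type}, Invent. Math. {\bf 165} (2006), 551--587.

\bibitem{Tsuji} H. Tsuji, {\em Pluricanonical systems of projective varieties
of general type I}, Osaka J. Math. {\bf 43} (2006), 967--995.

\bibitem{Yu} Z. Yu, {\em Fourteenth-canonical birationality of threefolds with
positive geometric genus}, arXiv:2611.12717.

\bibitem{Zhang} T. Zhang, {\em On generic finiteness of pluricanonical maps of
threefolds of general type}, arXiv:2607.02066.

\end{thebibliography}
\end{document}
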